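\documentclass[aps,prl,reprint,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{braket}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\SNR}{\mathrm{SNR}}

\begin{document}

\title{An electrically injected photon-pair source at the efficiency limit:\\ design and proof of optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Electrically injected photon-pair sources are rated by the number of pairs they deliver per electron.
Here we determine theoretically how large this number can be for a waveguide with nonlinear coupling $\kappa$, telecom loss $\alpha$ and pump loss $\alpha_p$.
At low gain, no arrangement of cavities, couplers and pump optics yields more than $\kappa^2(B+1/T)/(2\alpha\alpha_p)$ pairs per electron in a bandwidth $B$, where $T$ is the shortest round trip open to the down-converted light.
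We describe a source without such round trips that reaches this value with ideal linear components: its pump grows along the guide at the rate at which pairs are lost.
End-fed guides, triply resonant rings and uniformly pumped guides reach at most 54\%, 59\% and 82\% of its broadband efficiency.
The limit follows from a sum rule for entanglement that is valid, and sharp, at any gain.
For InGaP we estimate a spectral efficiency per pump photon about 30 times that of the brightest electrically driven source known to us.
\end{abstract}

\maketitle

Quantum photonic circuits will need many sources of entangled light on one chip~\cite{obrien}, and the current drawn by each source limits how many can be run.
Quantum-dot diodes emit pairs one by one but must be cooled~\cite{salter}.
Spontaneous parametric down-conversion (SPDC) works at room temperature.
Boitier \emph{et al.}\ obtained it inside an AlGaAs laser diode, with $7\times10^{-11}$ pairs per electron above threshold and a signal-to-noise ratio (SNR) of 13.5~\cite{boitier}.
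Entangled pairs have since been produced by diode lasers~\cite{leger} and by hybrid chips~\cite{mahmudlu,jiao}, and a monolithic laser feeding an undoped AlGaAs guide has been designed~\cite{tenzler}.
The brightest electrically driven source we know of couples a diode laser to thin-film lithium niobate~\cite{jiao}.
Its published figures correspond to $1.1\times10^{-5}$ pairs per pump photon, or $1.3\times10^{-6}$ per THz, and to about $10^{-7}$ pairs per electron.
An optically pumped InGaP guide has given $2.5\times10^{-5}$ pairs per pump photon~\cite{akin}.

Theory has mostly treated one layout at a time: lossy guides~\cite{helt}, intracavity SPDC in lasers~\cite{tokman}, or rings~\cite{schneeloch}.
Pump power can be saved by resonating the pump alone~\cite{dean} or by linking several parametric amplifiers through coherent feedback~\cite{shi,brif}.
General bounds exist on the steady-state squeezing of cavity modes~\cite{harwood,massel}.
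To our knowledge, no result says how many pairs the best possible circuit could extract from a given waveguide and a given current, or which circuit that is.

In this letter we answer both questions for broadband sources.
We first describe a source that is more efficient than each of the usual layouts made of the same waveguide.
We then prove a bound for arbitrary circuits, which this source attains.
The work is theoretical: we report no device and no simulation, and we claim no experimental record.

The waveguide carries one pump, one signal and one idler mode, all in the same direction.
The pump is monochromatic and classical, with photon flux $\varphi(z)$.
Let $a$ and $b$ be the signal and idler amplitudes at opposite detunings $\pm\nu$ from two frequencies that add up to the pump frequency.
Apart from propagation phases they obey~\cite{caves}
\begin{equation}
\begin{aligned}
\partial_z a&=\gamma\, b^\dagger-\tfrac{\alpha}{2}a+\sqrt\alpha\,w_a,\\
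\partial_z b^\dagger&=\gamma^* a-\tfrac{\alpha}{2}b^\dagger+\sqrt\alpha\,w_b^\dagger,
\end{aligned}
\label{eq:model}
\end{equation}
where $|\gamma|^2=\kappa^2\varphi$ and $w_{a,b}$ are vacuum noises.
The coefficients $\kappa$ and $\alpha$ do not depend on $\nu$.
Pump photons are irreversibly lost at a rate $\alpha_p$ per unit length, and a single-junction laser makes at most one photon per electron.
If it supplies $\Phi$ photons per second from a current $I$, then
\begin{equation}
\alpha_p\int\varphi\,dz\le\Phi\le I/e_0,
\label{eq:budget}
\end{equation}
with $e_0$ the elementary charge.

At the output, let $n_s(\nu)$ and $n_i(\nu)$ be the mean photon numbers per mode and $M(\nu)=\langle ab\rangle$ the pair amplitude.
In a signal band $\mathcal B$ of width $B$, the rate of true coincidences is $R=\int_{\mathcal B}|M|^2d\nu$.
We write $\eta=R/\Phi$ for the efficiency per pump photon.
The efficiency per electron is $\eta$ times the quantum efficiency $e_0\Phi/I\le1$ of the laser.

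The principle of the source is seen on a phase-matched guide occupying $-L\le z\le0$, with $\gamma\ge0$.
There $n_s=n_i=n$, and Eq.~\eqref{eq:model} gives for $V_\pm=1+2n\pm2M$
\begin{equation}
\partial_zV_\pm=\alpha(1-V_\pm)\pm2\gamma V_\pm,\qquad V_\pm(-L)=1.
\label{eq:V}
\end{equation}
To first order in $\gamma$,
\begin{equation}
M=\int_{-L}^0\gamma(z)\,e^{\alpha z}dz,\qquad
M^2\le\frac{q}{2\alpha}\int_{-L}^0\gamma^2dz,
\label{eq:CS}
\end{equation}
where $q=1-e^{-2\alpha L}$ and the Cauchy--Schwarz inequality was used.
Equality requires
\begin{equation}
\varphi(z)=\varphi(0)\,e^{2\alpha z}.
\label{eq:profile}
\end{equation}
The pump should therefore grow towards the output, with a net gain equal to the sum of the signal and idler losses.
This is a matched filter, of the kind known from optimal photon storage~\cite{gorshkov}.

Current injection can provide the profile directly, if the guide is biased as a travelling-wave amplifier for the pump with net gain $2\alpha$.
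To keep the guide undoped, one can instead feed it from a parallel pump guide, taken here to be lossless and phase matched.
With $p=\sqrt\varphi$, a feeder amplitude $f$ and a coupling $k(z)$, we have $p'=-\alpha_pp/2+kf$ and $f'=-kp$.
Any smooth increasing profile is then produced by
\begin{equation}
f^2=\epsilon+\varphi(0)-\varphi(z)+\alpha_p\!\int_z^0\!\varphi\,dz',\quad
k=\frac{p'+\alpha_pp/2}{f},
\label{eq:feeder}
\end{equation}
where the flux $\epsilon>0$ left in the feeder can be arbitrarily small.
In both versions the supply is $\Phi=\alpha_p\int\varphi\,dz+\varphi(0)$.
The last term is the pump that leaves with the pairs.
It is recovered if a dichroic coupler returns it to the input through a lossless loop that is critically coupled to the laser.
With $\rho=2\alpha/\alpha_p$, Eqs.~\eqref{eq:CS} and~\eqref{eq:profile} give
\begin{equation}
\eta=\eta_0\times
\begin{cases}
q^2/(q+\rho)&\text{without the loop,}\\
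q&\text{with the loop,}
\end{cases}
\label{eq:eta}
\end{equation}
where
\begin{equation}
\eta_0=\frac{\kappa^2B}{2\alpha\alpha_p}.
\label{eq:eta0}
\end{equation}
Phase matching is assumed over $\mathcal B$.
In a long guide, a mismatch $\Delta k$ multiplies $|M|^2$ by $[1+(\Delta k/2\alpha)^2]^{-1}$.

\begin{table}[b]
\caption{\label{tab}Best low-gain efficiency $\eta/\eta_0$ of each layout, for the same waveguide, the same phase-matched band and ideal linear components. The last column is for the InGaP example in the text.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Layout&$\eta/\eta_0$&$\rho=0.092$\\
\hline
End-fed passive guide&$4\rho^{(1+\rho)/(1-\rho)}$&0.23\\
Triply resonant ring&$16/27$&0.59\\
Uniform pump&$0.815$&0.81\\
Growing pump, no loop&$1/(1+\rho)$&0.92\\
Growing pump, with loop&$1$&1\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares this source with the usual layouts.
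For a passive guide fed from one end~\cite{jiao,tenzler,akin}, Eq.~\eqref{eq:CS} gives
\[
M=\kappa\sqrt\Phi\;\frac{e^{-\alpha L}-e^{-\alpha_pL/2}}{\alpha_p/2-\alpha}.
\]
The best length satisfies $\alpha e^{-\alpha L}=(\alpha_p/2)e^{-\alpha_pL/2}$, which gives the first entry.
That entry never exceeds $4/e^2\simeq0.54$, nor $4\rho$.
The advantage of the growing pump is thus unbounded as $\rho\to0$, even without the loop.

For a uniform pump and a single pass of the pairs, as in an ideal laser cavity or pump resonator,
\[
\eta/\eta_0\le2(1-e^{-\alpha L})^2/(\alpha L)<0.815 .
\]
By Chebyshev's integral inequality and the Cauchy--Schwarz inequality, the same bound holds for any pump that decreases along $z$.

A high-finesse ring of length $\ell$, round-trip time $T$ and coupler transmission $\tau$ has, near each pair of resonances,
\[
|M|=\frac{\gamma\ell\tau}{(\tau+\alpha\ell)^2/4+(2\pi\nu T)^2}.
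\]
Integration gives the rate $2\gamma^2\ell\chi^2(1-\chi)/(\alpha T)$, with $\chi=\tau/(\tau+\alpha\ell)$.
There is one such line per bandwidth $1/T$, and $\Phi\ge\alpha_p\varphi\ell$.
Hence $\eta/\eta_0\le4\chi^2(1-\chi)\le16/27$.

These comparisons leave open whether coupled rings, feedback networks or some other circuit could do better.
Equation~\eqref{eq:CS} does not settle this, because a resonator can violate it by an arbitrarily large factor at a given frequency.
We therefore consider a general source, built from any finite set of waveguide sections with any pump profile obeying Eq.~\eqref{eq:budget}.
The two directions of one guide count as two sections.
We use the split-step description, in which Eq.~\eqref{eq:model} acts in finitely many slices of constant $\gamma$.
All the rest is a passive, linear, causal and time-independent circuit that connects the slices to one another and to the ports.
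It includes propagation phases, dispersion, mirrors, couplers, filters and any excess loss.
The inputs are in vacuum and the source is below the threshold of parametric oscillation.
Luminescence may add independent Gaussian noise anywhere.

Let $T>0$ be a lower bound on the time needed to go from a slice back to the same slice, travelling each leg as signal or as idler.
Precisely, the product of the circuit transmissions around any closed route is $e^{2\pi i\nu T}$ times a bounded analytic function in the upper half-plane.
By causality one may take the length of the shortest closed route divided by $c$.
If there is no closed route, $T=\infty$.
Loops that carry only the pump do not count.

Let $V(\nu)$ be the symmetrized spectral covariance matrix of the collected outputs $(a_1,\dots,b_1^\dagger,\dots)$, normalized to the identity for vacuum.
For one signal and one idler port,
\begin{equation}
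V=\begin{pmatrix}1+2n_s&2M\\2M^*&1+2n_i\end{pmatrix}.
\label{eq:cov}
\end{equation}
Let $\lambda_1\le\lambda_2\le\dots$ be its eigenvalues.
Define $h(\lambda)=1/\lambda-1+\ln\lambda$ for $\lambda<1$, and $h(\lambda)=0$ otherwise.
Our main result is that \emph{every such source obeys, on every interval $\mathcal B$ of width $B$ and at any gain,}
\begin{equation}
\int_{\mathcal B}\sum_kh(\lambda_k)\,d\nu\le\Big(B+\frac1T\Big)\mathcal G,
\label{eq:main}
\end{equation}
\emph{where}
\begin{equation}
\mathcal G=\frac1\alpha\int|\gamma|^2dz\le\frac{\kappa^2\Phi}{\alpha\alpha_p}\le\frac{\kappa^2I}{e_0\alpha\alpha_p}.
\label{eq:G}
\end{equation}
For the state~\eqref{eq:cov}, $E=\max(0,-\ln\lambda_1)$ is the logarithmic negativity~\cite{vidal}, and $h(\lambda_1)=e^E-1-E$.
Equation~\eqref{eq:main} is thus a limit on the entanglement that a given current can produce.

The proof compares the source with a fictitious passive network.
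It borrows a change of noise variables in the manner of Girsanov~\cite{girsanov}, the use of causality behind Bode's integral theorems~\cite{bode}, and an extremal function due to Beurling and Selberg~\cite{vaaler}.
Luminescence adds a positive matrix to $V$ and $h$ is nonincreasing, so we can leave it out.
Only symmetrized second moments of linear equations are involved, so we can treat all amplitudes as classical complex random variables, with unit variance for vacuum.

In a slice of thickness $d$ with $\gamma=|\gamma|e^{i\theta}$, the combinations $(e^{-i\theta}a\pm b^\dagger)/\sqrt2$ decouple.
Each slice is therefore made of two scalar channels $j$, with gains $g_j=\pm|\gamma|$.
A channel maps its input $x_j$ to $y_j=A_jx_j+N_jw_j$, where $w_j$ is a unit noise and
\begin{equation}
\begin{gathered}
A_j=e^{(g_j-\alpha/2)d},\qquad N_j^2=\alpha\int_0^de^{(2g_j-\alpha)z}dz,\\
A_j^2+N_j^2=1+2g_jN_j^2/\alpha .
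\end{gathered}
\label{eq:AN}
\end{equation}
We gather the channels into vectors, and their coefficients into diagonal matrices.
The whole source is then
\begin{equation}
y=Ax+Nw,\qquad
\begin{pmatrix}x\\o\end{pmatrix}=\begin{pmatrix}K&J\\P&Q\end{pmatrix}\begin{pmatrix}y\\u\end{pmatrix}.
\label{eq:net}
\end{equation}
Here $u$ and $o$ are the inputs and outputs of the circuit, including its own loss ports, so that the block matrix is unitary for real $\nu$.
Below threshold $1-AK$ is invertible.
The collected outputs are then a linear function $U$ of $(w,u)$, and $V=UU^\dagger$.

For each channel we choose real numbers $C_j$, $D_j>0$ and $X_j$ such that
\begin{equation}
C_j^2+D_j^2=1,\qquad(A_j+N_jX_j)C_j+N_jD_j=1.
\label{eq:choice}
\end{equation}
If $g_j\ge0$, write $(A_j,N_j)=r(\cos\beta,\sin\beta)$, where $r\ge1$ by Eq.~\eqref{eq:AN} and $0<\beta<\pi/2$.
We take $X_j=0$ and let $(C_j,D_j)$ be the unit vector at angle $\beta+\arccos(1/r)$.
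If $g_j<0$, we take $D_j=N_j$, $C_j=(1-N_j^2)^{1/2}$ and
\begin{equation}
X_j=\frac{C_j-A_j}{N_j}=\frac{2|g_j|N_j}{\alpha(C_j+A_j)}.
\label{eq:X}
\end{equation}
Put $\tilde C=C-DX$.
Its entries are $C_j$ in the first case and $A_j$ in the second, so $\|C\|<1$ and $\|\tilde C\|<1$.

The fictitious network has the same circuit and the same input $u$, but each channel is replaced by a beam splitter with a new unit noise $\xi_j$:
\begin{equation}
y'=Cx'+D\xi,\qquad t=-Dx'+C\xi.
\label{eq:fict}
\end{equation}
From here on primes label the fields of this network.
It has a unique solution because $\|KC\|<1$.
All its elements are unitary, so $|t|^2+|o'|^2=|\xi|^2+|u|^2$, and the square map $(\xi,u)\mapsto(t,o')$ is unitary.
Hence $o'$ has unit covariance and is uncorrelated with $t$.

We now drive the real source with the same $u$ and with the modified noise
\begin{equation}
w=\xi+Xx'.
\label{eq:w}
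\end{equation}
Let $\Theta$ be the square matrix taking $(\xi,u)$ to $(w,u)$.
By Eq.~\eqref{eq:choice}, the vector $(A_j+N_jX_j,N_j)-(C_j,D_j)$ is orthogonal to $(C_j,D_j)$.
It therefore equals $Z_j(-D_j,C_j)$ for some real $Z_j$, which means that $Ax'+Nw=y'+Zt$.
Subtracting the equations of the two networks gives $y-y'=AK(y-y')+Zt$, and so
\begin{equation}
o=o'+P(1-AK)^{-1}Zt.
\end{equation}
The two terms are uncorrelated.
The modified noise thus brings every output up to at least the vacuum level:
\begin{equation}
U\Theta\Theta^\dagger U^\dagger\ge1.
\label{eq:dom}
\end{equation}

Let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of $\Theta\Theta^\dagger$.
For $v$ in the span of the first $k$ eigenvectors of $V$, Eq.~\eqref{eq:dom} gives
\[
|\Theta^\dagger U^\dagger v|^2\ge|v|^2\ge|U^\dagger v|^2/\lambda_k .
\]
The first inequality shows that the vectors $U^\dagger v$ fill a space of dimension $k$.
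The min--max principle then yields $\mu_k\ge1/\lambda_k$.
The function $\mu-1-\ln\mu$ is nonnegative and increases for $\mu>1$, so
\begin{equation}
\sum_kh(\lambda_k)\le\mathcal D(\nu)\equiv\tr(\Theta\Theta^\dagger-1)-\ln\det\Theta\Theta^\dagger,
\label{eq:point}
\end{equation}
and $\mathcal D\ge0$ at every real $\nu$.

The quantity $\mathcal D$ can be computed exactly.
Set $H=(1-KC)^{-1}K$.
Equations~\eqref{eq:net} and~\eqref{eq:fict} give
\[
x'=(1-KC)^{-1}(KD\xi+Ju).
\]
Since $KK^\dagger+JJ^\dagger=1$, the last factor has covariance $1-(KC)(KC)^\dagger$.
It follows that
\[
\langle x'x'^\dagger\rangle=1+HC+(HC)^\dagger,\qquad\langle x'\xi^\dagger\rangle=HD.
\]
With Eq.~\eqref{eq:w}, the trace in Eq.~\eqref{eq:point} becomes
\[
\sum_j\big[X_j^2+2X_j(X_jC_j+D_j)\re H_{jj}\big].
\]
The matrix $\Theta$ is block triangular, so
\[
\det\Theta=\det(1+XHD)=\frac{\det(1-K\tilde C)}{\det(1-KC)}\ne0.
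\]
Expanding the logarithms, we obtain
\begin{equation}
\mathcal D(\nu)=\sum_jX_j^2+2\re\Xi(\nu),
\label{eq:D}
\end{equation}
with
\begin{multline}
\Xi=\sum_jX_j(X_jC_j+D_j)\sum_{s\ge0}\big[(KC)^sK\big]_{jj}\\
+\sum_{s\ge1}\frac1s\tr\big[(K\tilde C)^s-(KC)^s\big].
\label{eq:Xi}
\end{multline}
Both series converge uniformly in $\nu$, because $\|K\|\le1$ and $\|C\|,\|\tilde C\|<1$.
Every term is a finite sum of constants times products $K_{j_1j_2}K_{j_2j_3}\cdots K_{j_lj_1}$ around a closed route.
If there is no closed route, $\Xi=0$.

For finite $T$ we use Selberg's majorant~\cite{vaaler}.
It is an integrable function $W\ge0$ such that $W\ge1$ on $\mathcal B$, $\int W\,d\nu=B+1/T$, and the Fourier transform of $W$ vanishes outside $[-T,T]$.
The function $We^{2\pi i\nu T}$ then has a one-sided spectrum, so it belongs to the Hardy space $H^1$ of the upper half-plane.
Its product with a bounded analytic function is again in $H^1$ and has zero integral.
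Each closed route in Eq.~\eqref{eq:Xi} therefore contributes zero to $\int W\Xi\,d\nu$, and
\begin{equation}
\int_{\mathcal B}\mathcal D\,d\nu\le\int W\mathcal D\,d\nu=\Big(B+\frac1T\Big)\sum_jX_j^2.
\end{equation}

Finally, we cut each slice into thinner ones and insert nothing between them.
This changes neither $V$ nor $T$.
Each slice has at most one channel with $X_j\ne0$, for which Eqs.~\eqref{eq:AN} and~\eqref{eq:X} give $X_j^2=|\gamma|^2d/\alpha+O(d^2)$.
Hence $\sum_jX_j^2\to\mathcal G$, and Eq.~\eqref{eq:main} is proved.
The bound does not depend on the slicing, so by Fatou's lemma it also holds for the continuous guides obtained as limits of the split-step description.

The sum rule is sharp at every gain.
Choose any target $\lambda_0\in(0,1)$ and, on a phase-matched guide $z\le0$, set
\begin{equation}
\lambda(z)=1-(1-\lambda_0)e^{\alpha z},\qquad\gamma(z)=\alpha\,\frac{1-\lambda(z)}{\lambda(z)}.
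\label{eq:opt}
\end{equation}
Then $V_-=\lambda(z)$ solves Eq.~\eqref{eq:V} for $L=\infty$, and
\[
\mathcal G=\int_{\lambda_0}^1\frac{1-\lambda}{\lambda^2}\,d\lambda=h(\lambda_0).
\]
This is equality in Eq.~\eqref{eq:main} with $T=\infty$.
Cutting the guide to a length $L$ lowers $\mathcal G$ and raises the output variance by less than $e^{-2\alpha L}$.
The feeder~\eqref{eq:feeder}, the pump loop and an ideal laser approach equality in Eq.~\eqref{eq:G}.
The optimal variance retraces its free relaxation backwards, as do the fluctuation paths of Onsager and Machlup~\cite{onsager}.
At low gain Eq.~\eqref{eq:opt} reduces to Eq.~\eqref{eq:profile}.

The limit on pair generation follows by scaling $\gamma\to\varepsilon\gamma$ in a source without luminescence.
To first order $V-1$ contains only the signal--idler blocks.
Its nonzero eigenvalues are $\pm2\varepsilon m_k$, where the $m_k$ are the singular values of the first-order pair amplitude between all signal and idler ports.
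Thus $\sum_kh(\lambda_k)=2\varepsilon^2\sum_km_k^2+o(\varepsilon^2)$, while the low-gain pair rate is $R=\int_{\mathcal B}\sum_km_k^2\,d\nu$.
Dividing Eq.~\eqref{eq:main} by $\varepsilon^2$ and using Fatou's lemma gives
\begin{equation}
\frac{\text{pairs}}{\text{electron}}\le\eta\le\frac{\kappa^2}{2\alpha\alpha_p}\Big(B+\frac1T\Big).
\label{eq:limit}
\end{equation}
At this order the rates due to different pump frequencies add, so the bound also covers multimode lasers.
No circuit can therefore exceed $\eta_0$ by more than the factor $1+1/(BT)$.
For $B=1$\,THz and closed routes of at least 4\,mm, the margin is below 8\%.
Some term of order $1/T$ is necessary, since a ring concentrates the yield of a whole free spectral range in one line.
Small resonators thus remain the better choice when $B\ll1/T$.

As an example we take the InGaP guide of Ref.~\cite{akin}.
Its measured brightness is 6.7\,GHz/mW/THz for a length of 1.6\,mm and a pump at 772\,nm.
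Without any correction for loss, this gives $\kappa^2=6.7\times10^{-17}$\,s\,cm$^{-2}$, which is less than its second-harmonic efficiency would imply.
The reported loss of 0.8\,dB/cm, uncertain by 50\%, gives $\alpha=0.184$\,cm$^{-1}$.
We assume $\alpha_p=4$\,cm$^{-1}$, which corresponds to the lower reported pump quality factor, $10^5$, with a group index of 5.
Then $\eta_0/B=4.6\times10^{-5}$ per THz.

For $L=8$\,cm and no pump loop, Eq.~\eqref{eq:eta} predicts $3.9\times10^{-5}$ pairs per pump photon per THz.
This is about 30 times the value of Ref.~\cite{jiao}.
A factor 3.8 comes from the growing pump, measured against the best end-fed guide with the same parameters; the rest comes from the material and the length.
The 14.4\,THz width measured in Ref.~\cite{akin} implies $|\Delta k|\simeq0.34\,(\nu/\text{THz})^2$\,cm$^{-1}$ around degeneracy, so the signal band is about 1\,THz wide without dispersion compensation.
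The estimate assumes a feeder of negligible loss and phase matching over several centimetres, neither of which is demonstrated in Ref.~\cite{akin}.

The optimal efficiency is compatible with a high SNR.
For a long guide with $\gamma=2\alpha m\,e^{\alpha z}$, Eq.~\eqref{eq:V} integrates exactly to $V_\pm(0)=(e^{\pm4m}-1)/(\pm4m)$, that is,
\begin{equation}
M=\frac{\sinh^22m}{4m},\qquad1+2n=\frac{\sinh4m}{4m}.
\end{equation}
Here $\mathcal G=2m^2$, so with the pump loop $\eta=\eta_0M^2/m^2\ge\eta_0$.
At low gain the heralding efficiency $M^2/n$ is $3/4$, against $\chi=2/3$ for the most efficient ring.
For a coincidence window shorter than the inverse filter bandwidth, $\SNR=M^2/n^2$.

Let two such guides be combined in orthogonal polarizations, as in Ref.~\cite{jiao}.
By Wick's theorem the matrix of normally ordered coincidences is $2M^2\ket\psi\bra\psi+n^2\openone$, with $\ket\psi$ a Bell state.
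This is the Werner form assumed in Ref.~\cite{boitier}, and its fidelity is $F=(2\,\SNR+1)/(2\,\SNR+4)$.
For $m=0.06$ and no luminescence we find $\SNR\simeq157$ and $F\simeq99\%$.
In the InGaP example this takes about 40\,$\mu$W of pump, or 25\,$\mu$A for an ideal laser.
The threshold current of a real laser would dominate unless that laser fed many guides.

Stimulated emission cannot raise the limit~\eqref{eq:limit} by much as long as the SNR stays high.
Consider any source, with or without luminescence, whose output has the form~\eqref{eq:cov} with $n_s=n_i$ and $\SNR\ge S>1$ throughout $\mathcal B$.
Then $1-\lambda_1\ge2|M|(1-S^{-1/2})$.
Since $h(\lambda)\ge(1-\lambda)^2/2$ for $\lambda<1$, Eq.~\eqref{eq:main} gives at any gain
\begin{equation}
\eta\le\eta_0\,\frac{1+1/(BT)}{(1-S^{-1/2})^2}.
\end{equation}
At $S=157$ the denominator raises the limit by only 18\%.

These results reduce the efficiency of broadband, electrically injected SPDC sources to one figure of merit, $\kappa^2/(\alpha\alpha_p)$.
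It shows, for instance, that the doping in Ref.~\cite{boitier}, which raised $\alpha$ from 0.1 to 2\,cm$^{-1}$, lowered the ceiling by a factor 20 at fixed $\kappa$ and $\alpha_p$.
Once the pump grows along the guide, further gains must come from a better waveguide or laser, or from leaving the present model.
Possible routes are wavelength-scale or distributed feedback, for which $T$ is very small or zero, time-dependent circuits, and nonlinearities that act at the single-photon level.

\begin{thebibliography}{99}
\bibitem{obrien} J. L. O'Brien, A. Furusawa, and J. Vu\v{c}kovi\'c, Nat. Photonics \textbf{3}, 687 (2009).
\bibitem{salter} C. L. Salter \emph{et al.}, Nature \textbf{465}, 594 (2010).
\bibitem{boitier} F. Boitier \emph{et al.}, Phys. Rev. Lett. \textbf{112}, 183901 (2014); arXiv:1312.6137.
\bibitem{leger} Z. L\'eger, T. Stirling, M. Iu, and A. Helmy, npj Quantum Inf. \textbf{11}, 128 (2025).
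\bibitem{mahmudlu} H. Mahmudlu \emph{et al.}, Nat. Photonics \textbf{17}, 518 (2023).
\bibitem{jiao} X.-F. Jiao \emph{et al.}, arXiv:2508.14566.
\bibitem{tenzler} T. Tenzler \emph{et al.}, arXiv:2603.04213.
\bibitem{akin} J. Akin, Y. Zhao, Y. Misra, A. K. M. N. Haque, and K. Fang, arXiv:2406.02434.
\bibitem{helt} L. G. Helt, M. J. Steel, and J. E. Sipe, New J. Phys. \textbf{17}, 013055 (2015).
\bibitem{tokman} M. Tokman, Y. Wang, Q. Chen, L. Shterengas, and A. Belyanin, arXiv:2108.03528.
\bibitem{schneeloch} J. Schneeloch \emph{et al.}, arXiv:1807.10885.
\bibitem{dean} D. J. Dean \emph{et al.}, arXiv:2509.26425.
\bibitem{shi} Z. Shi and H. I. Nurdin, arXiv:1506.03152.
\bibitem{brif} C. Brif, M. Sarovar, D. B. S. Soh, D. R. Farley, and S. E. Bisson, arXiv:1701.04242.
\bibitem{harwood} A. Harwood and A. Serafini, arXiv:1910.07235.
\bibitem{massel} F. Massel, arXiv:2604.22500.
\bibitem{caves} C. M. Caves and D. D. Crouch, J. Opt. Soc. Am. B \textbf{4}, 1535 (1987).
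\bibitem{gorshkov} A. V. Gorshkov, A. Andr\'e, M. Fleischhauer, A. S. S{\o}rensen, and M. D. Lukin, Phys. Rev. Lett. \textbf{98}, 123601 (2007).
\bibitem{vidal} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002).
\bibitem{girsanov} I. V. Girsanov, Theory Probab. Appl. \textbf{5}, 285 (1960).
\bibitem{bode} H. W. Bode, \emph{Network Analysis and Feedback Amplifier Design} (Van Nostrand, New York, 1945).
\bibitem{vaaler} J. D. Vaaler, Bull. Amer. Math. Soc. \textbf{12}, 183 (1985).
\bibitem{onsager} L. Onsager and S. Machlup, Phys. Rev. \textbf{91}, 1505 (1953).
\end{thebibliography}

\end{document}
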